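\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\title{\Large\bf JOINTLY SURJECTIVE PULLBACKS\\ OF PRINCIPAL COACTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\noindent\small{\bf Abstract:}
We determine when a pullback of principal coactions is principal without assuming that either defining morphism is surjective. If the images of the two invariant subalgebras span the third one, principality is equivalent to a generation condition on associated modules. This contains the one-surjective theorem of Hajac and Wagner, as well as a gluing theorem of Beauville-Laszlo type. If, in addition, the invariant subalgebras form a diagram of $C^*$-algebras, the generation condition always holds. In particular, free actions of compact quantum groups are closed under jointly surjective pullbacks. Over commutative $C^*$-algebras, joint surjectivity is the weakest hypothesis on the base that guarantees principality. As an example, we glue two crossed products into a non-cleft free $\Z/2$-action over a pullback square of four simple $C^*$-algebras.\par}
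{\footnotesize\tableofcontents}

\section{Introduction and preliminaries}

A Mayer-Vietoris argument starts from a short exact sequence $0\to B\to B_1\oplus B_2\to B_{12}\to0$. Its exactness on the right asks only that the two maps $\pi_i:B_i\to B_{12}$ be \emph{jointly surjective}:
\begin{equation}\label{js}
\pi_1(B_1)+\pi_2(B_2)=B_{12}.
\end{equation}
The pullback theorems for quantum principal bundles ask for more. Hajac, Kr\"ahmer, Matthes and Zieli\'nski \cite{hkmz} glue principal comodule algebras along two surjections (see also \cite{zi}). Hajac and Wagner \cite[Theorem~2.2]{hw} glue principal coactions of any coalgebra along two morphisms of which one is surjective. To our knowledge, theirs is the most general result of this kind so far. It still requires $B_1$ or $B_2$ to be a quotient of $B$, so that it cannot decompose a simple algebra.

Our aim is to remove the surjectivity assumption. Let $P$ be the pullback of principal coactions $P_1\to P_{12}\leftarrow P_2$, and let $B_1\to B_{12}\leftarrow B_2$ be the \emph{base diagram} formed by their invariant subalgebras. We first characterize the principality of $P$ for arbitrary morphisms (Proposition~\ref{crit}). From this we derive our two main results. The first (Theorem~\ref{main}) says that, under \eqref{js}, $P$ is principal if and only if its modules associated with irreducible corepresentations generate those of $P_{12}$. The second (Theorem~\ref{cstar}) says that, if the base diagram consists of $C^*$-algebras, then \eqref{js} alone implies that $P$ is principal. Both hold for every coalgebra. By \cite{bdh}, the second one applies to all free actions of compact quantum groups.

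These hypotheses are sharp in the following sense. For a commutative base diagram, all pullbacks are principal exactly when \eqref{js} and Milnor patching both hold. For commutative $C^*$-algebras, this happens exactly when \eqref{js} holds (Theorem~\ref{sharp}). For general algebras, and even for Banach algebras, joint surjectivity is not sufficient (Example~\ref{kron}). For noncommutative bases, it is not necessary for gluing all principal comodule algebras (Example~\ref{rigid}). We do not know whether it becomes necessary there when all coalgebras are allowed.

The linear problem has a longer history. Milnor's patching of projective modules \cite{mi} was studied for non-surjective diagrams in \cite{la,bl,gre} and in \cite[Section~1.3]{kl}, where \eqref{js} is also combined with a generation condition. Rumynin \cite{ru} pastes Hopf-Galois extensions over Zariski covers of a commutative base. Willett \cite{wi} obtains partial Mayer-Vietoris sequences for pairs of $C^*$-subalgebras equipped with an approximately central partition of unity. We use no partition of unity. Instead, we prove a factorization theorem for the invertible elements of any $C^*$-algebra that is the sum of two $C^*$-subalgebras (Theorem~\ref{fact}).

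The rest of this section fixes notation. Section~2 contains the algebraic results, and Section~3 treats $C^*$-algebras. Section~4 tests the hypotheses, and Section~5 presents the example with simple base algebras.

Algebras and their homomorphisms are unital. The ground field $k$ is arbitrary, and equals $\C$ whenever $C^*$-algebras occur. We fix a coalgebra $C$ with counit $\varepsilon$ and a group-like element $e$. We write $\Delta(h)=h_{(1)}\ot h_{(2)}$, and denote multiplication by $m$ and convolution by $*$. For standard facts on comodules, see \cite{dnr}.

\subsection{Pullback diagrams and Milnor patching}

Let $B\subseteq B_1\times B_2$ be the pullback of algebra homomorphisms $\pi_i:B_i\to B_{12}$. We denote its projections by $\pr_i$, and put $\pi:=\pi_1\circ\pr_1=\pi_2\circ\pr_2$. In products of elements from different corners of a pullback square, we often omit the maps taking them to a common corner.

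A \emph{triple} $(E_1,E_2,\varphi)$ consists of finitely generated projective left $B_i$-modules $E_i$ and a $B_{12}$-linear isomorphism $\varphi:B_{12}\ot_{B_1}E_1\to B_{12}\ot_{B_2}E_2$. Morphisms of triples are pairs of module maps compatible with the isomorphisms. For $U\in\mathrm{GL}_n(B_{12})$, let $T_U$ be the triple of row modules $(B_1^n,B_2^n,\,y\mapsto yU)$. A triple is \emph{effective} if it is a direct summand of $T_1^{\oplus N}$ for some $N$. The endomorphism algebra of $T_1^{\oplus N}$ is $\Mat_N(B)$. Hence effectiveness means precisely that the fibre product $E$ of $E_1$ and $E_2$ is finitely generated projective over $B$ and that both maps $B_i\ot_BE\to E_i$ are bijective. The diagram has the \emph{Milnor patching property} if every triple is effective. The following lemma is the part of \cite[Section~2]{mi} that does not use surjectivity.

\begin{lem}\label{milnor}
Every triple is a direct summand of some $T_U$. If $U\oplus U^{-1}=\pi_1(g_1)\pi_2(g_2)$ for invertible matrices $g_i$ over $B_i$, then $T_U$ is effective.
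\end{lem}
\begin{proof}
Choose $E_i'$ with $E_i\oplus E_i'\cong B_i^n$. Over $B_{12}$, both $E_1'\oplus B_1^n$ and $E_2'\oplus B_2^n$ become the sum of the extensions of $E_1'$, $E_1$ and $E_2'$. Thus they form a triple, and its sum with the given one consists of free modules of rank $2n$. For the second claim, right multiplication by $(g_1,g_2^{-1})$ identifies $T_U\oplus T_{U^{-1}}$ with a sum of copies of $T_1$.
\end{proof}

\subsection{Principal coactions and associated modules}

By an \emph{entwined algebra} we mean an algebra $P$ with a bijective linear map $\psi:C\ot P\to P\ot C$ satisfying
\begin{align*}
\psi\circ(\id\ot m)&=(m\ot\id)\circ(\id\ot\psi)\circ(\psi\ot\id), &\psi(h\ot1)&=1\ot h,\\
(\id\ot\Delta)\circ\psi&=(\psi\ot\id)\circ(\id\ot\psi)\circ(\Delta\ot\id), &(\id\ot\varepsilon)\circ\psi&=\varepsilon\ot\id.
\end{align*}
It carries the right coaction $\Delta_P(p):=\psi(e\ot p)$ and the left coaction ${}_P\Delta(p):=\psi^{-1}(p\ot e)$. Its \emph{base} is the subalgebra $B:=\{b\in P\mid\psi(e\ot b)=b\ot e\}$. As in \cite{hw}, morphisms are algebra homomorphisms colinear for both coactions. The first axiom gives, for $b\in B$ and $p\in P$,
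\begin{equation}\label{basic}
\Delta_P(bp)=b\Delta_P(p),\qquad {}_P\Delta(pb)={}_P\Delta(p)b,\qquad m(P\,\Box_C\,P)\subseteq B.
\end{equation}
Indeed, if $y\ot x$ (summation understood) belongs to the cotensor product $P\,\Box_C\,P$, then $\Delta_P(yx)=y_{(0)}\psi(y_{(1)}\ot x)=y\,\psi({}_P\Delta(x))=yx\ot e$.

An entwined algebra is \emph{principal} \cite{bh} if the map $P\ot_BP\to P\ot C$, $p\ot q\mapsto p\Delta_P(q)$, is bijective and the multiplication $B\ot P\to P$ has a left $B$-linear right colinear splitting. A \emph{strong connection} is a map $\ell:C\to P\ot P$ that is bicolinear for ${}_P\Delta\ot\id$ and $\id\ot\Delta_P$, and satisfies $m\circ\ell=\varepsilon(\cdot)1$ and $\ell(e)=1\ot1$. We use two known facts.
\begin{itemize}
\item An entwined algebra is principal if and only if it has a strong connection (\cite[Section~2]{bh} and \cite[Lemma~1.1]{hw}).
\item A principal entwined algebra is injective, equivalently coflat, as a left and as a right comodule \cite[Theorem~2.5]{bh}.
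\end{itemize}
A right comodule algebra over a Hopf algebra with bijective antipode $S$ is entwined by $\psi(h\ot p)=p_{(0)}\ot hp_{(1)}$. In this case, $e=1$ and ${}_P\Delta(p)=S^{-1}(p_{(1)})\ot p_{(0)}$.

A \emph{corepresentation} is a matrix $c\in\Mat_n(C)$ with $\Delta(c_{ij})=\sum_lc_{il}\ot c_{lj}$ and $\varepsilon(c_{ij})=\delta_{ij}$. It defines a right comodule $V_c$ by $v_j\mapsto\sum_iv_i\ot c_{ij}$, and the dual left comodule $V_c^*$. It is \emph{irreducible} if $V_c$ is simple. The associated modules of rows and of columns are
\begin{align*}
E_P(c)&:=\{y\in P^{1\times n}\mid\Delta_P(y_j)=\textstyle\sum_iy_i\ot c_{ij}\},\\
F_P(c)&:=\{x\in P^{n\times1}\mid{}_P\Delta(x_i)=\textstyle\sum_jc_{ij}\ot x_j\}.
\end{align*}
They are the spaces of colinear maps $V_c\to P$ and $V_c^*\to P$, respectively. By \eqref{basic}, the first is a left $B$-module, the second is a right $B$-module, and $yx\in B$ for $y\in E_P(c)$ and $x\in F_P(c)$. A \emph{$c$-frame} is a pair of matrices $X\in P^{n\times N}$, $Y\in P^{N\times n}$ such that the columns of $X$ lie in $F_P(c)$, the rows of $Y$ lie in $E_P(c)$, and $XY=1$. The next lemma is a matrix form of \cite[Theorem~3.1]{bh}.

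\begin{lem}\label{frame}
A principal entwined algebra has a $c$-frame for every $c$. If an entwined algebra $P$ has a $c$-frame, then $E_P(c)$ is finitely generated projective with dual module $F_P(c)$. In this case, for any morphism from $P$ to an entwined algebra $P'$ with base $B'$, the natural maps $B'\ot_BE_P(c)\to E_{P'}(c)$ and $F_P(c)\ot_BB'\to F_{P'}(c)$ are bijective.
\end{lem}
\begin{proof}
By bicolinearity, the tensor $(\ell(c_{ij}))_{i,j}\in P^{n\times1}\ot P^{1\times n}$ lies in $F_P(c)\ot E_P(c)$. Writing $\ell(c_{ij})=\sum_aX_{ia}\ot Y_{aj}$ accordingly, we get a frame.

Given a frame, $p:=YX$ is an idempotent over $B$. The maps $y\mapsto yX$ and $x\mapsto Yx$ identify $E_P(c)$ with $B^{1\times N}p$ and $F_P(c)$ with $pB^{N\times1}$, and preserve the pairing. The last claim follows because morphisms take frames to frames.
\end{proof}

\section{Principality of jointly surjective pullbacks}

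From now on, $\pi_i:P_i\to P_{12}$, $i=1,2$, are morphisms of principal entwined algebras, and $P$ is their pullback. We write $E(c)$, $E_i(c)$, $E_{12}(c)$ for the modules of rows over $P$, $P_i$, $P_{12}$, and likewise for columns.

A strong connection $\ell(h)=\ell(h)^{\langle1\rangle}\ot\ell(h)^{\langle2\rangle}$ determines the entwining by the formula $\psi(h\ot p)=\ell(h)^{\langle1\rangle}\Delta_P(\ell(h)^{\langle2\rangle}p)$. Since $\pi_i$ takes strong connections to strong connections, it intertwines the entwinings. Hence the bijective entwining of $P_1\times P_2$ restricts to a bijective entwining of the kernel $P$ of
\[
\delta:P_1\oplus P_2\longrightarrow P_{12},\qquad\delta(p_1,p_2):=\pi_1(p_1)-\pi_2(p_2)
\]
(cf.\ \cite[Lemma~2.3]{hw}). The base of $P$ is the pullback $B$ of the base diagram. By Lemma~\ref{frame}, the modules $E_1(c)$ and $E_2(c)$ both extend to $E_{12}(c)$. They therefore form a triple $T(c)$, whose fibre product is $E(c)$.

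\subsection{Principality of arbitrary pullbacks}

The proof in \cite{hw} transports a strong connection along splittings of $\pi_1$. We have no such splittings, so we build a strong connection on the coradical of $C$ and then extend it. The extension iterates the convolution correction of \cite{hw}, and the resulting series converges by an argument of Takeuchi \cite{ta}.

Note that principality does not change under a field extension $k\subseteq K$. A strong connection extends $K$-linearly. Conversely, a strong connection over $K$, restricted to $C$ and composed with a unital $k$-linear functional $K\to k$, is a strong connection over $k$. Thus there is no loss in assuming in this subsection that $k$ is algebraically closed.

\begin{lem}\label{corad}
Let $k$ be algebraically closed. An entwined algebra $Q$ is principal if and only if it is injective as a left and as a right comodule and has a $c$-frame for every irreducible $c$.
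\end{lem}
\begin{proof}
Only sufficiency needs proof. The coradical $C_0$ is a direct sum of matrix coalgebras, each having as a basis the entries of an irreducible $c$. Choose a frame for each of these $c$, with $X=Y=1$ for $c=(e)$, and put $\ell_0(c_{ij}):=\sum_aX_{ia}\ot Y_{aj}$. Then $\ell_0:C_0\to Q\ot Q$ is bicolinear and $m\circ\ell_0=\varepsilon(\cdot)1$.

By assumption, the bicomodule $Q\ot Q$ is a direct summand of the cofree bicomodule $C\ot Q\ot Q\ot C$. Hence it is injective, and $\ell_0$ extends to a bicolinear map $\lambda:C\to Q\ot Q$. The map $\vartheta:=\varepsilon(\cdot)1-m\circ\lambda$ vanishes on $C_0$, so that $\vartheta^{*n}$ vanishes on the term $C_{n-1}$ of the coradical filtration. As this filtration exhausts $C$, the sum
\[
\ell:=\sum_{n\geq0}\vartheta^{*n}*\lambda
\]
is finite on every element. Here $Q$ multiplies the first tensor factor from the left. We have $\ell(e)=1\ot1$, and $m\circ\ell=\sum_n(\vartheta^{*n}-\vartheta^{*(n+1)})=\varepsilon(\cdot)1$.

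It remains to check that $(m\circ\lambda)*\lambda'$ is bicolinear whenever $\lambda'$ is, for then every term of $\ell$ is bicolinear by induction. The two middle legs of $\lambda(h_{(1)})\ot\lambda'(h_{(2)})$ lie in $Q\,\Box_C\,Q$. By \eqref{basic}, their product lies in the base, and multiplying it into the first leg commutes with the left coaction. The last leg is untouched, so right colinearity is also preserved.
\end{proof}

Recall that the socle of a comodule is the sum of its simple subcomodules.

\begin{prop}\label{crit}
Let $k$ be algebraically closed, and let $\pi_1$ and $\pi_2$ be arbitrary morphisms. Then $P$ is principal if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] The triple $T(c)$ is effective for every irreducible $c$. Equivalently, $P$ has a $c$-frame for every irreducible $c$.
\item[(b)] For both the left and the right coactions,
\[
\soc\big(\pi_1(P_1)+\pi_2(P_2)\big)=\pi_1(\soc P_1)+\pi_2(\soc P_2).
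\]
\end{enumerate}
Condition (b) is automatic if $C$ is cosemisimple. For each corepresentation, the equivalence in (a) holds over any field.
\end{prop}
\begin{proof}
Morphisms $T_1\to T(c)$ are elements of $E(c)$. By Lemma~\ref{frame} for $P_1$, $P_2$ and $P_{12}$, morphisms $T(c)\to T_1$ are elements of $F(c)$. Hence a composite $T(c)\to T_1^{\oplus N}\to T(c)$ has the form $y\mapsto yXY$, with the columns of $X$ in $F(c)$ and the rows of $Y$ in $E(c)$. If it is the identity and $(X_i,Y_i)$ is a frame of $P_i$, then $Y_iXY=Y_i$. Multiplying by $X_i$ gives $XY=1$ over each $P_i$, and so over $P$. The converse is clear. Thus $T(c)$ is effective if and only if $P$ has a $c$-frame.

By Lemma~\ref{corad}, it now suffices to show that, on either side, (b) is equivalent to the injectivity of $P$. If $P$ is injective, the surjection of $P_1\oplus P_2$ onto the image of $\delta$ splits, which gives (b). Conversely, since $P_1\oplus P_2$ is injective, we can write it as $I\oplus I'$, where $I$ is an injective hull of $P$. The image of $\delta$ is then $(I/P)\oplus I'$. As $\soc I\subseteq P$, condition (b) forces $\soc(I/P)=0$, whence $P=I$.
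\end{proof}

\subsection{Joint surjectivity reduces principality to generation}

Under \eqref{js}, neither projectivity nor injectivity has to be checked.

\begin{thm}\label{main}
Let $C$ be any coalgebra over any field, and let $P$ be the pullback of morphisms $\pi_i:P_i\to P_{12}$ of principal $C$-coactions. Assume that $\pi_1(B_1)+\pi_2(B_2)=B_{12}$. Then $P$ is principal if and only if, for every irreducible corepresentation $c$,
\begin{equation}\label{gen}
B_{12}\,\pi(E(c))=E_{12}(c)\qquad\text{and}\qquad\pi(F(c))\,B_{12}=F_{12}(c).
\end{equation}
For cosemisimple $C$, this means that $\pi_1(P_1)\cap\pi_2(P_2)$ generates $P_{12}$ as a left and as a right $B_{12}$-module.
\end{thm}
\begin{proof}
Necessity follows from Lemma~\ref{frame}. For the last assertion, note that $\pi(P)=\pi_1(P_1)\cap\pi_2(P_2)$, and apply the functors of colinear maps from simple comodules to $B_{12}\ot P\to P_{12}$ and $P\ot B_{12}\to P_{12}$. We now prove sufficiency.

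First we check that \eqref{gen} passes to an algebraic closure $K$ of $k$. Let $V$ be a simple right $(K\ot C)$-comodule. Its $K$-dual, viewed as a left $C$-comodule, contains some simple $V_c^*$, and is therefore a quotient of $K\ot V_c^*$. Thus $V$ embeds in $K\ot V_c$. By injectivity, every colinear map $V\to K\ot P_{12}$ is the restriction of an element of $K\ot E_{12}(c)$. By \eqref{gen}, it is then a $(K\ot B_{12})$-linear combination of colinear maps that factor through $K\ot P$. The same argument works for left comodules. Hence we may assume that $k=K$.

Fix an irreducible $c$ and drop it from the notation. Combining \eqref{js} with \eqref{gen}, we obtain
\begin{equation}\label{split}
E_{12}=\pi_1(B_1E)+\pi_2(B_2E),\qquad F_{12}=\pi_1(FB_1)+\pi_2(FB_2).
\end{equation}
As $c$ varies, the entries of the elements of $E_{12}$ and $F_{12}$ span the right and the left socle of $P_{12}$, respectively. Thus \eqref{split} implies condition (b) of Proposition~\ref{crit}.

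Next, let $y\in E_1$. By \eqref{split}, $\pi_1(y)=\pi_1(y')+\pi_2(y'')$ with $y'\in B_1E$ and $y''\in E_2$. Then $(y-y',y'')\in E$, so that $y\in B_1E$. By symmetry, $E_i=B_iE$ and $F_i=FB_i$ for $i=1,2$. Take a $c$-frame of each $P_i$, and express their rows and columns through finitely many elements of $E$ and $F$. This yields a matrix $X$ with $N$ columns from $F$, a matrix $Y$ with $N$ rows from $E$, and $z_i\in\Mat_N(B_i)$ such that
\begin{equation}\label{local}
Xz_iY=1\quad\text{over }P_i,\qquad i=1,2.
\end{equation}

The matrices $z_1$ and $z_2$ need not agree over $B_{12}$, and we have to correct for their difference $z:=\pi_1(z_1)-\pi_2(z_2)$. Note that $XzY=0$, and that $YX$ has entries in $B$. By \eqref{js}, there are $w_i\in\Mat_N(B_i)$ such that
\[
w:=\pi_1(w_1)-\pi_2(w_2)=z\,(1-YXz_1).
\]
Over $P_{12}$ we have
\[
wY=z\,(Y-YXz_1Y)=0,\qquad X(z-w)=XzY\,Xz_1=0.
\]
Consequently,
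\[
Y':=(w_1Y,\;w_2Y)\qquad\text{and}\qquad X':=\big(X(z_1-w_1),\;X(z_2-w_2)\big)
\]
are matrices over $P$, with rows in $E$ and columns in $F$, respectively. By \eqref{local},
\[
\begin{pmatrix}X&X'\end{pmatrix}\begin{pmatrix}Y'\\Y\end{pmatrix}=(Xz_1Y,\;Xz_2Y)=1.
\]
Hence $P$ has a $c$-frame, and Proposition~\ref{crit} applies.
\end{proof}

The theorem of Hajac and Wagner is a special case. If $\pi_1:P_1\to P_{12}$ is surjective, then the principality of $P_{12}$ is automatic and $\pi_1(B_1)=B_{12}$ \cite[Lemma~2.1]{hw}. By Lemma~\ref{frame}, $\pi_1(E_1(c))=E_{12}(c)$. Hence $\pi(E(c))=\pi_2(E_2(c))$, which generates $E_{12}(c)$, and likewise for columns. Here are three further cases.

\begin{cor}\label{cases}
Assume \eqref{js}. Then $P$ is principal in each of the following situations:
\begin{enumerate}
\item[(i)] The base diagram has the Milnor patching property.
\item[(ii)] The coradical of $C$ is $ke$.
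\item[(iii)] There is a multiplicative set $M\subseteq B$ whose image in $B_{12}$ consists of invertible elements, and for every $b\in B_{12}$ there are $s,t\in M$ with $sb,\,bt\in\pi_2(B_2)$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (i), $P$ has frames by Proposition~\ref{crit}, and Lemma~\ref{frame} gives \eqref{gen}. In case (ii), the only irreducible corepresentation is $(e)$, and $1\in E(e)=F(e)$. In case (iii), take $y\in E_1(c)$ and write $\pi_1(y)=\sum_ab_a\pi_2(y_a)$ with $b_a\in B_{12}$ and $y_a\in E_2(c)$. Clearing the denominators one after another, we find $s\in M$ with $sb_a\in\pi_2(B_2)$ for all $a$. Then $\pi_1(sy)\in\pi(E(c))$, so that $\pi_1(y)\in B_{12}\pi(E(c))$. The elements $\pi_1(y)$ generate $E_{12}(c)$. Columns are treated symmetrically.
\end{proof}

For instance, let $s$ be a central element of an algebra $R$, and let $\widehat R$ be the $s$-adic completion. Since $\widehat R=R+s^n\widehat R$ for all $n$, the diagram $R[s^{-1}]\to\widehat R[s^{-1}]\leftarrow\widehat R$ satisfies \eqref{js} and (iii). Thus principal coactions can be glued in the manner of Beauville and Laszlo \cite{bl}. The same applies to the Zariski diagram $R[s^{-1}]\to R[(st)^{-1}]\leftarrow R[t^{-1}]$, where $s$ and $t$ are central and $Rs+Rt=R$.

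\section{Pullbacks over $C^*$-algebras}

In this section, the base diagram consists of unital $C^*$-algebras and unital $*$-homomorphisms. We require no norm or involution on $C$ or on the $P_i$.

\subsection{Factorization of invertible elements}

For a unital $C^*$-algebra $A$, let $G(A)$ be the identity component of its group of invertible elements. It consists of the finite products of exponentials. The following theorem is an analogue of Onishchik's results on factorizations of reductive Lie groups \cite{on}. The estimate \eqref{emi} in its proof is the exponential metric increasing property of the positive cone (cf.\ \cite{cpr}).

\begin{thm}\label{fact}
Let $A_1$ and $A_2$ be $C^*$-subalgebras of $A$ containing the unit. If $A_1+A_2=A$, then $G(A)=G(A_1)\,G(A_2)$.
\end{thm}
\begin{proof}
We show that $\Omega:=G(A_1)G(A_2)$ is open and closed in $G(A)$. By the open mapping theorem, there is $\kappa>0$ such that every $x\in A$ equals $x_1+x_2$ with $x_i\in A_i$ and $\|x_i\|\leq\kappa\|x\|$. If $x$ is self-adjoint, we can take the $x_i$ self-adjoint. The smooth map $A_1\oplus A_2\to A$, $(x_1,x_2)\mapsto\ee^{x_1}\ee^{x_2}$, has a surjective derivative at $0$. By Graves' theorem \cite{gr}, its image contains a neighbourhood $W$ of $1$. Since $g_1Wg_2\subseteq\Omega$ for $g_i\in G(A_i)$, the set $\Omega$ is open.

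To prove that it is closed, we need a bound on the factors. For invertible $g$, put
\[
\nu(g):=\max\{\log\|g\|,\ \log\|g^{-1}\|\}.
\]
This function is subadditive on products and invariant under multiplication by unitaries, and $\nu(\ee^a)=\|a\|$ for self-adjoint $a$. Fix $g\in\Omega$, put $r:=\nu(g)$, and let $\mu$ be the infimum of $\nu(g_1)$ over all factorizations $g=g_1g_2$ with $g_i\in G(A_i)$. We claim that
\begin{equation}\label{bound}
\mu\leq\kappa r.
\end{equation}

Take any such factorization. Its polar decompositions read $g_1=u\,\ee^{a}$ and $g_2=\ee^{-b}v$, where $u,v$ are unitary and $a\in A_1$, $b\in A_2$ are self-adjoint. Then $\nu(g_1)=\|a\|$ and $\nu(\ee^a\ee^{-b})=r$. The latter gives $\ee^{2a}\leq\ee^{2b+2r}$ and $\ee^{2b}\leq\ee^{2a+2r}$. Since the logarithm is operator monotone,
\begin{equation}\label{emi}
\|a-b\|\leq r.
\end{equation}
Decompose $a-b=x_1+x_2$ as above. The self-adjoint element $\beta:=a-x_1=b+x_2$ lies in $A_1\cap A_2$, and $\|a-\beta\|\leq\kappa r$. Hence, for $0<t\leq1$, we have another factorization $g=(g_1\ee^{-t\beta})(\ee^{t\beta}g_2)$. The derivative of $\ee^{ta}\ee^{-t\beta}$ is $\ee^{ta}(a-\beta)\ee^{-t\beta}$, so that
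\[
\|\ee^{ta}\ee^{-t\beta}\|\leq1+t\kappa r\,\ee^{t(2\|a\|+\kappa r)}.
\]
The same bound holds for the inverse $\ee^{t\beta}\ee^{-ta}$. Therefore
\[
\mu\leq\nu\big(\ee^{(1-t)a}\,\ee^{ta}\ee^{-t\beta}\big)\leq(1-t)\|a\|+t\kappa r\,\ee^{t(2\|a\|+\kappa r)}.
\]
Keeping $t$ fixed, choose factorizations with $\|a\|\to\mu$. This yields $\mu\leq\kappa r\,\ee^{t(2\mu+\kappa r)}$, and letting $t\to0$ proves \eqref{bound}.

Finally, let $g^{(n)}\in\Omega$ converge to $g\in G(A)$. The sequence $\nu(g^{(n)})$ is bounded. By \eqref{bound}, we can write $g^{(n)}=g_1^{(n)}g_2^{(n)}$ with $\nu(g_1^{(n)})$ bounded, and then $\nu(g_2^{(n)})$ is bounded too. Thus
\[
(g_1^{(n)})^{-1}g\,(g_2^{(n)})^{-1}=1+(g_1^{(n)})^{-1}(g-g^{(n)})(g_2^{(n)})^{-1}
\]
belongs to $W$ for large $n$, whence $g\in\Omega$.
\end{proof}

\subsection{The jointly surjective pullbacks are principal}

Since $B$ is a unital $C^*$-subalgebra of $B_1\times B_2$, a matrix $L$ over $B$ that is left invertible over $B_1\times B_2$ is left invertible over $B$. Indeed, $L^*L$ is invertible over the larger algebra, and hence over $B$. We refer to this fact as \emph{spectral permanence}.

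\begin{thm}\label{cstar}
A diagram $B_1\to B_{12}\leftarrow B_2$ of unital $C^*$-algebras has the Milnor patching property if and only if it is jointly surjective. In this case, for every coalgebra $C$, every pullback of principal $C$-coactions with this base diagram is principal.
\end{thm}
\begin{proof}
Assume \eqref{js}, and let $U\in\mathrm{GL}_n(B_{12})$. The images $\pi_i(B_i)$ are closed, so Theorem~\ref{fact} applies to $A=\Mat_{2n}(B_{12})$ and $A_i=\Mat_{2n}(\pi_i(B_i))$. By the Whitehead lemma, $U\oplus U^{-1}\in G(A)$. Products of exponentials in $A_i$ lift to invertible matrices over $B_i$. Hence Lemma~\ref{milnor} gives the Milnor patching property, and Corollary~\ref{cases}(i) gives principality.

Conversely, let $b\in B_{12}$, and suppose that $T_U$ is effective for $U=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. The first coordinates of the elements of its fibre product form the left ideal
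\[
J=\{p\in B\mid\pi(p)\,b\in\pi_1(B_1)+\pi_2(B_2)\}.
\]
By effectiveness, $J$ generates $B_1\times B_2$ as a left ideal. Thus some column with entries in $J$ is left invertible over $B_1\times B_2$. By spectral permanence, $1\in J$.
\end{proof}

An action $\rho:A\to A\ot_{\min}C(\mathbb G)$ of a compact quantum group is \emph{free} if $(A\ot1)\rho(A)$ spans a dense subspace. Its Peter-Weyl algebra $\rho^{-1}(A\ot\mathcal O(\mathbb G))$ is an $\mathcal O(\mathbb G)$-comodule algebra whose base is the fixed-point algebra $A^{\mathbb G}$. By \cite[Theorem~0.4 and Section~2]{bdh}, the action is free if and only if its Peter-Weyl algebra is principal.

\begin{cor}\label{free}
Let $A$ be the pullback of unital $*$-homomorphisms $\pi_i:A_i\to A_{12}$. Let a compact quantum group $\mathbb G$ act on these four $C^*$-algebras so that the square is equivariant, and assume that it acts freely on $A_1$ and $A_2$. If
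\[
\pi_1(A_1^{\mathbb G})+\pi_2(A_2^{\mathbb G})=A_{12}^{\mathbb G},
\]
then it acts freely on $A$. This is the case whenever $\pi_1(A_1)+\pi_2(A_2)=A_{12}$.
\end{cor}
\begin{proof}
The Peter-Weyl algebras $P_1$ and $P_2$ are principal. So is $P_{12}$, as it receives a strong connection from $P_1$. Their pullback is the Peter-Weyl algebra of $A$, because $A\ot_{\min}C(\mathbb G)$ embeds in $(A_1\times A_2)\ot_{\min}C(\mathbb G)$. Now use Theorem~\ref{cstar}. For the last claim, apply the conditional expectations onto the fixed-point algebras given by the Haar state.
\end{proof}

When \eqref{js} fails, the generation condition remains the exact obstruction over $C^*$-algebras.

\begin{prop}
For an arbitrary base diagram of unital $C^*$-algebras, $P$ is principal if and only if \eqref{gen} holds for all corepresentations $c$.
\end{prop}
\begin{proof}
Necessity is again Lemma~\ref{frame}. Conversely, applying \eqref{gen} to a frame of $P_{12}$, we find $X$ with columns in $F(c)$, $Y$ with rows in $E(c)$, and $z\in\Mat_N(B_{12})$ with $XzY=1$. The matrix $a:=YX\in\Mat_N(B)$ satisfies $\pi(a)z\pi(a)=\pi(a)$. Hence $\pi(a)$ has closed range in a faithful representation, and the non-zero spectrum of $\pi(a^*a)$ is bounded away from $0$. Choose a continuous function $f$ on $\R$ equal to $1/t$ on this set, and put $z':=f(a^*a)a^*$. Then $\pi(az'a)=\pi(a)$. Multiplying by $Xz$ on the left and by $zY$ on the right gives $\pi(Xz'Y)=1$.

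Thus $D=(D_1,D_2):=1-Xz'Y$ satisfies $\pi_i(D_i)=0$. If $(X_i,Y_i)$ are $c$-frames of $P_i$, padded with zeros to the same size, then
\[
\big((1+D)Xz'\big)\,Y+(D_1X_1,\,D_2X_2)\,(Y_1D_1,\,Y_2D_2)=(1-D^2)+D^2=1
\]
exhibits a $c$-frame of $P$.

For a subcomodule $V_d\subseteq V_c$, the restriction $E(c)\to E(d)$ is now a map of finitely generated projective modules. By Lemma~\ref{frame} and the injectivity of the $P_i$, it becomes surjective over $B_1\times B_2$. Spectral permanence, applied to a presentation matrix of its cokernel, shows that it is surjective. Injectivity of a comodule can be tested on finite-dimensional comodules, so $P$ is right injective. Left injectivity is symmetric, and Lemma~\ref{corad} ends the proof.
\end{proof}

\section{Sharpness of the hypotheses}

\subsection{Commutative bases}

We say that a diagram of algebras \emph{glues principal coactions} if, for every coalgebra, every pullback of principal coactions with this base diagram is principal.

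\begin{thm}\label{sharp}
Let $B_1\to B_{12}\leftarrow B_2$ be a diagram of commutative algebras.
\begin{enumerate}
\item[(i)] It glues principal coactions if and only if it is jointly surjective and has the Milnor patching property.
\item[(ii)] If it is a diagram of $C^*$-algebras, it glues principal coactions if and only if it is jointly surjective.
\item[(iii)] If it is a diagram of separable $C^*$-algebras that is not jointly surjective, then it is the base diagram of a non-free pullback of the free $\mathrm U(1)$-$C^*$-algebras $B_i\ot_{\min}C(\mathrm U(1))$.
\end{enumerate}
\end{thm}
\begin{proof}
Sufficiency in (i) is Corollary~\ref{cases}, and (ii) follows from (i) and Theorem~\ref{cstar}. For the rest, put $\Sigma:=\pi_1(B_1)+\pi_2(B_2)$. Given a commutative Hopf algebra $H$ and an algebra map $\gamma:H\to B_{12}$, let $P^\gamma$ be the pullback of the morphisms $B_i\ot H\to B_{12}\ot H$ given by
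\[
b_1\ot h\longmapsto\pi_1(b_1)\ot h,\qquad b_2\ot h\longmapsto\pi_2(b_2)\gamma(h_{(1)})\ot h_{(2)}.
\]
These are morphisms of principal comodule algebras with the given base diagram.

Take $H=k[x]$ with $x$ primitive, and let $\gamma(x)=b$ be arbitrary. If $P^\gamma$ is principal, it is injective, so there is a colinear map $j:H\to P^\gamma$ with $j(1)=1$. The components of $j(x)$ have the form $b_i\ot1+1\ot x$. They agree in $B_{12}\ot H$, so that $b=\pi_1(b_1)-\pi_2(b_2)\in\Sigma$. Next, take $H=\mathcal O(\mathrm{GL}_n)$ with its fundamental corepresentation $c$, and let $\gamma(c)=U^{-1}$. Then $T(c)\cong T_U$, and this triple is effective if $P^\gamma$ is principal. Together with Lemma~\ref{milnor}, this proves (i).

For (iii), consider the additive group
\[
\Gamma:=\{f\in B_{12}\mid\ee^{\mathrm if}\in\pi_1(B_1^\times)\,\pi_2(B_2^\times)\}\supseteq\Sigma.
\]
By separability, the component groups $B_i^\times/\exp(B_i)$ and the discrete kernel of the exponential map of $B_{12}$ are countable. Hence $\Gamma/\Sigma$ is countable. Choose a self-adjoint $f\notin\Sigma$, and put $v_t:=\ee^{\mathrm itf}$ for $t\in\R$. Then $\R f\cap\Gamma$ is countable, and $T_{v_s}\cong T_{v_t}$ only if $(s-t)f\in\Gamma$.

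On the other hand, $B$ is separable and sufficiently close idempotents are similar. Thus there are only countably many isomorphism classes of effective triples, and some $T_{v_t}$ is not effective. For this $t$, take $H=\C[z,z^{-1}]$ and $\gamma(z)=v_t^{-1}$. Then $P^\gamma$ is not principal. Since $v_t$ is unitary, the two morphisms extend to the $C^*$-completions, and $P^\gamma$ is the Peter-Weyl algebra of their pullback.
\end{proof}

\subsection{Two counterexamples}

The first example shows that \eqref{gen} cannot be dropped from Theorem~\ref{main}, even if the morphisms are jointly surjective on the total algebras.

\begin{exam}\label{kron}
Let $C=k[\Z/2]$, and grade $2\times2$ matrices by declaring the diagonal ones even and the antidiagonal ones odd. In $P_{12}:=\Mat_2(k[t,t^{-1}])$, take
\[
P_1:=\Mat_2(k[t]),\qquad P_2:=\begin{pmatrix}k[t^{-1}]&t\,k[t^{-1}]\\t^{-1}k[t^{-1}]&k[t^{-1}]\end{pmatrix}.
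\]
Each of these three algebras contains an odd element $w$ with $w^2=1$, and $w\ot w$ defines a strong connection. Also, $P_1+P_2=P_{12}$. However, in
\[
P=P_1\cap P_2=\begin{pmatrix}k&k+kt\\0&k\end{pmatrix}
\]
the product of any two odd elements is zero, so that $P$ is not principal. Replacing Laurent polynomials by absolutely convergent Fourier series gives the same $P$. Hence joint surjectivity does not imply principality over Banach algebras.
\end{exam}

The second example shows that, over a noncommutative base, Hopf algebras cannot detect the failure of \eqref{js}.

\begin{exam}\label{rigid}
Let $R:=C(\TT)$ act on $L^2(\TT)$, let $\mathcal K$ denote the compact operators, and take $B_1=B_2=R\subset B_{12}=R+\mathcal K$. We claim that every pullback of principal comodule algebras over this diagram is principal.

First we show that an $R$-sub-bimodule $W\subseteq B_{12}$ that is finitely generated on the left lies in $R$. As $R\cap\mathcal K=0$, we can project $W$ to a sub-bimodule $W'=\sum_{j=1}^rRk_j$ of $\mathcal K$. Let $a\in W'$, and let $z$ be the unitary generator of $R$. The Banach space $\{(b,b_1,\dots,b_r)\in R^{r+1}\mid ab=\sum_jb_jk_j\}$ projects onto its first coordinate. By the open mapping theorem, $az^n=\sum_jb_{j,n}k_j$ with uniformly bounded $b_{j,n}$. For $\xi\in L^2(\TT)$, the vectors $z^{-n}\xi$ tend weakly to zero, so that $a\xi=\sum_jb_{j,n}k_jz^{-n}\xi\to0$. Hence $W'=0$.

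For comodule algebras, $E_1(c)$ and $F_2(c)$ are $R$-bimodules. Both are finitely generated on the left, because $F_2(c)$ is the transpose of $E_2(c')$ for $c'_{ij}:=S(c_{ji})$. Therefore the span of $\pi_1(E_1(c))\,\pi_2(F_2(c))$ is a sub-bimodule as above, and lies in $R$. If $(X_2,Y_2)$ is a $c$-frame of $P_2$ and $y\in E_1(c)$, then
\[
\pi_1(y)=\big(\pi_1(y)\pi_2(X_2)\big)\,\pi_2(Y_2)\in\pi_2(E_2(c)).
\]
Varying $c$ and using symmetry, we get $\pi_1(P_1)=\pi_2(P_2)$. Thus $P$ is a pullback of two surjections, and is principal by \cite[Lemma~3.2]{hkmz}.
\end{exam}

\section{An example over simple $C^*$-algebras}

If $\pi_1$ is surjective, then so is $\pr_2:B\to B_2$. For simple $B$ and $B_2\neq0$, it is then an isomorphism. Hence a simple algebra has no non-trivial one-surjective pullback presentation. We now apply Corollary~\ref{free} to a square in which all four base algebras are simple.

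Let $\theta$ be irrational. The reflections $\sigma_1(x)=-x$ and $\sigma_2(x)=\theta-x$ of $\TT=\R/\Z$ generate an infinite dihedral group. Let $A_{12}$ be the crossed product of $C(\TT)$ by this group, with self-adjoint unitaries $w_i$ implementing $\sigma_i$. The group $\Z/2$ acts by fixing $C(\TT)$ and changing the signs of $w_1$ and $w_2$. The fixed-point algebra $B_{12}$ is the irrational rotation algebra generated by $C(\TT)$ and $u:=w_2w_1$.

For $x\in\TT$, represent $B_{12}$ on $\ell_2(\Z)$ by
\[
\lambda_x(f)\xi_n=f(x+n\theta)\xi_n,\qquad\lambda_x(u)\xi_n=\xi_{n+1}.
\]
Let $q$ be the projection onto the closed span of the $\xi_n$ with $n\geq0$. Put $x_1:=\theta/2$, $x_2:=\theta$, and
\[
B_i:=\{a\in B_{12}\mid\lambda_{x_i}(a)\,q=q\,\lambda_{x_i}(a)\}.
\]
The points $x_1$ and $x_2$ lie on different orbits of the rotation by $\theta$. Comparing Fourier coefficients \cite[Proposition~7.5]{ph}, one sees that $B_1$, $B_2$ and $B_1\cap B_2$ are Putnam's orbit-breaking subalgebras \cite{pu} for the sets $\{x_1\}$, $\{x_2\}$ and $\{x_1,x_2\}$. They are simple by \cite[Proposition~2.2]{tw}.

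The unitary $J\xi_n:=\xi_{-1-n}$ satisfies $JqJ=1-q$. Since $\sigma_i(x_i)=x_i-\theta$, it also satisfies $J\lambda_{x_i}(a)J=\lambda_{x_i}(w_iaw_i)$. Hence $w_iB_iw_i=B_i$, and $A_i:=B_i+B_iw_i\cong B_i\rtimes\Z/2$ is an invariant $C^*$-subalgebra of $A_{12}$. The action on $A_i$ is free, because $w_i$ is an odd unitary.

\begin{thm}
The action of $\Z/2$ on $A:=A_1\cap A_2$ is free. It is not cleft, that is, $A$ contains no odd invertible element.
\end{thm}
\begin{proof}
Let $a=\sum_{|n|\leq N}f_nu^n$ with $f_n\in C(\TT)$. Choose a continuous $\chi:\TT\to[0,1]$ with $\chi(x_1+j\theta)=0$ and $\chi(x_2+j\theta)=1$ for $|j|\leq N$. The $(j,l)$ entry of $\lambda_{x_1}(\chi a)$ vanishes unless $|j|>N$ and $|j-l|\leq N$, in which case $j$ and $l$ have the same sign. Thus $\chi a\in B_1$. Likewise, $(1-\chi)a\in B_2$. Both elements have norm at most $\|a\|$, and every element of $B_{12}$ is an absolutely convergent sum of such elements $a$. Hence $B_1+B_2=B_{12}$, and Corollary~\ref{free} yields freeness.

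For every $a\in B_{12}$, the commutator $[\lambda_x(a),q]$ is compact and $x\mapsto\lambda_x(a)$ is norm continuous, as one checks on generators. Therefore the Fredholm index of $q\lambda_x(g)q$ on the range of $q$ defines a homomorphism $B_{12}^\times\to\Z$ that does not depend on $x$. Taking $x=x_i$ shows that it vanishes on $B_i^\times$, whereas its value at $u$ is $-1$. An odd invertible element of $A$ would have the form $g_1w_1=g_2w_2$ with $g_i\in B_i^\times$. This would give $u=g_2^{-1}g_1$, a contradiction.
\end{proof}

\end{document}
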